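\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\langle x_i;x_j\rangle}

\begin{document}

\title{\sc Decay of Correlations for Sparse Graph Codes from a Single Parity Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider low-density generator-matrix and low-density parity-check codes used on binary-input memoryless symmetric channels. Kudekar and Macris proved that the posterior covariance of two code-bits, averaged over the noise, is exponentially small in their graph distance, at high noise for the first family and at low noise for the second. Their proof uses two different cluster expansions and a duality transformation. We give one short and elementary proof for both families. For any binary linear code, the covariance is bounded by the probability that a minimal codeword and a minimal dual codeword, both passing through the two bits, lie in two explicit random sets. A union bound over the codeword settles the low noise case, and a union bound over the dual codeword settles the high noise case. The noise conditions are explicit and involve the degrees on only one side of the graph.
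\end{abstract}

\section{\sc Introduction}\label{sec:intro}

Codes on sparse graphs are decoded in practice by belief propagation, whose estimate of a bit uses only the channel outputs in a neighborhood of that bit. The optimal, or MAP, decoder uses all the outputs. One expects the two to agree when distant bits are nearly uncorrelated under the posterior measure. We refer to \cite{RU} for the general theory.

Kudekar and Macris \cite{KM} established this decay of correlations for fixed low-density generator-matrix (LDGM) codes at high noise and for fixed low-density parity-check (LDPC) codes at low noise. They went on to show that density evolution computes the MAP performance curves in such regimes. Their LDGM proof adapts a cluster expansion of von Dreifus, Klein and Perez \cite{DKP}. Their LDPC proof passes by the MacWilliams identity to a dual model with signed weights, removes the resulting poles by taking fractional moments, and then applies an expansion of Berretti \cite{Ber}.

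Other tools have appeared since. The information-percolation inequality of Polyanskiy and Wu \cite[Theorem 2]{PW} (see also \cite{AB}) is proved by induction from strong data processing inequalities. Together with Pinsker's inequality and a count of paths it yields the LDGM half of the theorem, but it does not address parity checks at low noise. Recently Yang, Kim, Vijay and Lee \cite{YKVL} proved decay of a different quantity, the conditional mutual information of noisy quantum LDPC states, in both regimes. They use \cite{PW} at strong noise. At weak noise they construct a coupling and count clusters with Bhattacharyya weights, an argument which is the closest relative we know of our section \ref{sec:ldpc}. In this approach, as in \cite{KM}, each regime has its own method.

We show here that one lemma, valid for every binary linear code and every noise level, does the work in both regimes. Its proof consists of writing down a joint law and observing that a codeword and a dual codeword meet in an even number of positions. What remains is a union bound and a geometric series. There are no signed measures, ratios of partition functions, cluster resummations or information inequalities, and no outside theorem is invoked.

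Several of the ingredients are known. Two replicas are already used in \cite{KM}, and their disagreement set is the basis of van den Berg's method \cite{vdB}. Treating the transmitted word as a replica is Nishimori's identity \cite{Nis}. Our random marks are Edwards--Sokal variables \cite{ES}. These were applied to disordered systems by Newman \cite{New} and to pairs of replicas by Chayes, Machta and Redner \cite{CMR}, and Gandolfi \cite{Gan} used them to bound covariances of general Gibbs fields. The count of minimal codewords, and its use in a Bhattacharyya union bound, are taken from the work of Dumer, Kovalev and Pryadko on decoding thresholds \cite{DKPr}. Our contribution is lemma \ref{lem:main}, which treats a code and its dual symmetrically, and the resulting proof of the theorem.

Section \ref{sec:models} fixes the models and states the results. The main lemma is proved in section \ref{sec:replicas}, and is applied to LDGM codes in section \ref{sec:ldgm} and to LDPC codes in section \ref{sec:ldpc}. We close with a few comments. The appendix contains the short counting argument.

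\section{\sc Models and Main Results}\label{sec:models}

The channel is memoryless, has inputs $\pm1$, and is symmetric: $p_{Y|X}(y|x)=p_{Y|X}(-y|-x)$. Write $p_\pm(y)=p_{Y|X}(y|\pm1)$. The half-loglikelihood $l=\frac12\ln(p_+(y)/p_-(y))$ is assumed finite almost surely, and $c(l)$ denotes its law when $+1$ is sent. The channel enters our bounds through two averages under this law,
\begin{equation}\label{eq:param}
B=\bE[e^{-l}],\qquad \theta=\bE\bigl[(1-e^{-4l})_+\bigr],
\end{equation}
where $z_+=\max(z,0)$. The first is the Bhattacharyya parameter.

\medskip
\noindent{\bf Class of channels.} {\it The class $\mathcal K$ of \cite{KM} consists of families of channels indexed by a noise parameter $0<\epsilon<\epsilon_{\max}$. Besides the finiteness of $l$, we need only two of its defining conditions.
\begin{itemize}
\item[\rm(L)] For all small enough $s>0$, $\bE[e^{-sl}]\to0$ as $\epsilon\to0$.
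\item[\rm(H)] For some $H=H(\epsilon)>0$, $e^{4H}-1+\bP(|l|>H)\to0$ as $\epsilon\to\epsilon_{\max}$.
\end{itemize}}

A code $C\subset\{-1,+1\}^n$ is specified by a bipartite graph. One side holds the code-bit nodes, denoted $i,j,k$, and the nodes of the other side are denoted $a$. We write $\partial$ for the set of neighbors of a node. In an LDGM code the nodes $a$ carry information bits $u_a=\pm1$, the codewords are given by $x_k=\prod_{a\in\partial k}u_a$, and $|\partial a|\le l_{\max}$. In an LDPC code the nodes $a$ are checks, the codewords are the solutions of $\prod_{k\in\partial a}x_k=1$ for all $a$, and $|\partial a|\le k_{\max}$. We may assume $l_{\max},k_{\max}\ge2$. The graph distance $\dist(i,j)$ between code-bits is even, or else infinite, in which case the bounds below are read as zero.

In both cases the posterior measure on codewords is
\begin{equation}\label{eq:gibbs}
p(x\mid l^n)=\frac1Z\prod_{k=1}^n e^{l_kx_k},\qquad x\in C.
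\end{equation}
For an LDGM code this is the image of the posterior on the information bits, because all codewords have equally many preimages. We write $\langle-\rangle$ for averages under \eqref{eq:gibbs}, and
\[
\cov=\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle .
\]
The symbol $\bE_{l^n}$ denotes the average over i.i.d.\ $l_1,\dots,l_n$ with law $c$.

\begin{theorem}[Explicit decay of correlations]\label{thm:main}
For a fixed LDGM code set $\lambda=(l_{\max}-1)\theta$ and $\kappa=2$. For a fixed LDPC code set $\lambda=(k_{\max}-1)B$ and $\kappa=B^2$. If $\lambda<1$, then for all $i\ne j$,
\begin{equation}\label{eq:main}
\bE_{l^n}|\cov|\le\frac{\kappa}{1-\lambda}\,\lambda^{\frac12\dist(i,j)-1}.
\end{equation}
\end{theorem}

The strategy is to attach to the decoding problem two disjoint random sets of code-bits. The set $D$, where a posterior sample differs from the transmitted word, is sparse at low noise. The set $R$, where the bits are in effect revealed, is sparse at high noise. Bits $i$ and $j$ can be correlated only if they are linked both through $D$ and through $R$, so it is enough that one of the two sets be sparse.

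The main theorem of Kudekar and Macris \cite[Theorem 1]{KM} follows, with $c_1=4$ in their notation.

\begin{corollary}[The Kudekar--Macris theorem]\label{cor:km}
Fix a family of channels satisfying {\rm(L)} and {\rm(H)}, for instance one in $\mathcal K$. There are $\epsilon_g<\epsilon_{\max}$ and $\epsilon_p>0$, depending on the code only through $l_{\max}$ and $k_{\max}$, such that for LDGM codes with $\epsilon_g<\epsilon<\epsilon_{\max}$, and for LDPC codes with $0<\epsilon<\epsilon_p$, we have $\lambda\le\frac12$ and
\begin{equation}\label{eq:km}
\bE_{l^n}|\cov|\le 4\,e^{-\dist(i,j)/\xi(\epsilon)}\qquad\text{for all }i,j,
\end{equation}
with $\xi^{-1}=\frac14(1-\lambda)$. Moreover $\lambda\to0$ as $\epsilon\to\epsilon_{\max}$, respectively $\epsilon\to0$, and \eqref{eq:km} holds with the larger, diverging rate $\xi^{-1}=\frac14\ln(1/\lambda)$, except for pairs of distinct bits of an LDGM code with $\partial i=\partial j$.
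\end{corollary}

\begin{remark}
The exception cannot be removed. If $i\neq j$ and $\partial i=\partial j\neq\emptyset$, then $x_i=x_j$ and $\dist(i,j)=2$, while the average of $\cov=1-\langle x_i\rangle^2$ tends to $1$ as $\epsilon\to\epsilon_{\max}$. The estimate actually derived in \cite{KM} is in terms of the distance between $\partial i$ and $\partial j$, which matches the shift in \eqref{eq:main}. Note also that $\xi^{-1}$ can always be made to grow monotonically: replace $\lambda$ by its supremum over the more extreme noise levels.
\end{remark}

\section{\sc General Linear Codes: Two Replicas}\label{sec:replicas}

Let $C$ be any binary linear code, and fix $i\ne j$. Call a set $S\subset\{1,\dots,n\}$ a \emph{word} if it is the set of positions where some codeword equals $-1$. Call $T$ a \emph{dual word} if it meets every word in an even number of points. The map $x\mapsto\prod_{k\in T}x_k$ is a character of the group $C$, so
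\begin{equation}\label{eq:orth}
\sum_{x\in C}\prod_{k\in T}x_k=0\qquad\text{unless $T$ is a dual word.}
\end{equation}
A nonempty word is \emph{minimal} if it contains no other nonempty word. Words are closed under symmetric difference, so by removing minimal words one after another we can split any word into disjoint minimal ones. The same applies to dual words. Let $\cM_{ij}$ and $\cM_{ij}^\perp$ be the sets of minimal words and of minimal dual words that contain both $i$ and $j$.

From now on $\bP$ and $\bE$ refer to the following experiment.
\begin{enumerate}
\item Transmit a uniformly random $x\in C$ and receive $l^n$. By the symmetry of the channel, the variables $h_k=l_kx_k$ are i.i.d.\ with law $c$.
\item Draw a fresh sample $x'$ from $p(\cdot\mid l^n)$. Let $D=\{k:x_k\ne x_k'\}$, which is a word.
\item Mark each $k$ independently with probability $(1-e^{-4h_k})_+$. Let $R$ be the set of marked positions outside $D$.
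\end{enumerate}
By Bayes' rule, given $l^n$, the replicas $x$ and $x'$ are independent with law \eqref{eq:gibbs}. The fields $l^n$ and $h^n$ differ by multiplication by a codeword, which changes at most the sign of $\cov$. Hence $\bE|\cov|=\bE_{l^n}|\cov|$.

\begin{lemma}\label{lem:main}
Let $\cE$ be the event that $D$ contains a member of $\cM_{ij}$ and that $R\cup\{i,j\}$ contains a member of $\cM_{ij}^\perp$. Then
\[
\bE_{l^n}|\cov|\le2\,\bP(\cE).
\]
\end{lemma}

\begin{proof}
Condition on $l^n$. Since the replicas are independent,
\begin{equation}\label{eq:rep}
\cov=\tfrac12\,\bE\bigl[(x_i-x_i')(x_j-x_j')\bigm| l^n\bigr]
=2\,\bE\bigl[x_ix_j\mathbf 1_{\{i,j\in D\}}\bigm| l^n\bigr].
\end{equation}
For a codeword $x$, a word $D$, and a set $R$ disjoint from $D$, the probability of the triple $(x,D,R)$ is
\begin{align}
&\frac1{Z^2}\prod_{k\notin D}e^{2h_k}\prod_{k\notin D\cup R}\min(1,e^{-4h_k})\prod_{k\in R}(1-e^{-4h_k})_+\nonumber\\
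&\qquad=\frac1{Z^2}\prod_{k\notin D\cup R}e^{-2|l_k|}\prod_{k\in R}\bigl(\sinh2|l_k|+x_k\sinh2l_k\bigr).\label{eq:law}
\end{align}
This depends on $x$ only through its bits in $R$.

Fix $D\ni i,j$ and $R$. To find their contribution to \eqref{eq:rep}, multiply \eqref{eq:law} by $x_ix_j$, multiply out the last product, and sum over $x\in C$. By \eqref{eq:orth} the result is zero unless there is a dual word $T$ with $\{i,j\}\subset T\subset R\cup\{i,j\}$. In that case
\[
D\cap T=\{i,j\}.
\]
Split $D$ into minimal words. The part containing $i$ meets $T$ in an even number of points, so it contains $j$. Likewise, split $T$ into minimal dual words. The part containing $i$ meets $D$ in an even number of points, so it contains $j$.

Thus only pairs $(D,R)$ for which $\cE$ occurs contribute to \eqref{eq:rep}. Therefore $|\cov|\le2\,\bP(\cE\mid l^n)$, and we average over $l^n$.
\end{proof}

The sparsity of the graph is needed only for the next lemma, which is proved in appendix \ref{app:count}.

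\begin{lemma}\label{lem:count}
For an LDGM code let $\cM=\cM_{ij}^\perp$ and $r=l_{\max}$. For an LDPC code let $\cM=\cM_{ij}$ and $r=k_{\max}$. Then $\cM$ has at most $(r-1)^t$ members of size $t+2$, and has none unless $t\ge\frac12\dist(i,j)-1$.
\end{lemma}

In the next two sections we write $d=\dist(i,j)$.

\section{\sc LDGM Codes: High Noise}\label{sec:ldgm}

Here we use the condition on $R$ in lemma \ref{lem:main}.

\begin{proof}[Proof of theorem \ref{thm:main}, LDGM]
The $h_k$ are i.i.d., so the positions are marked independently, each with probability $\theta$. If $T\subset R\cup\{i,j\}$, then all points of $T\setminus\{i,j\}$ are marked. By lemmas \ref{lem:main} and \ref{lem:count},
\begin{equation}\label{eq:high}
\bE_{l^n}|\cov|\le2\sum_{T\in\cM_{ij}^\perp}\theta^{|T|-2}\le2\sum_{t\ge d/2-1}\lambda^t,
\end{equation}
which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:km}, LDGM]
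We have $\theta\le4H+\bP(|l|>H)$, so (H) gives $\lambda\to0$. Choose $\epsilon_g$ so that $\lambda\le\frac12$ for $\epsilon>\epsilon_g$. If $d\ge4$, then \eqref{eq:high} is at most $4\lambda^{d/2-1}\le4\lambda^{d/4}$. If $d=2$ and $\partial i\ne\partial j$, then $\{i,j\}$ is not a dual word, so the term $t=0$ is absent and we get $4\lambda\le4\lambda^{d/4}$. This proves \eqref{eq:km} for these pairs with $\xi^{-1}=\frac14\ln(1/\lambda)\ge\frac14(1-\lambda)$. The bound $|\cov|\le1$ covers $i=j$ with either rate, and covers the remaining pairs, which have $d=2$, with the rate $\frac14(1-\lambda)$.
\end{proof}

\section{\sc LDPC Codes: Low Noise}\label{sec:ldpc}

Here we use the condition on $D$.

\begin{proof}[Proof of theorem \ref{thm:main}, LDPC]
Fix a nonempty word $S$ and put $h=\sum_{k\in S}h_k$. Given $x$ and $l^n$, let $q$ be the probability that $S\subset D$, that is, that $x'=-x$ on $S$. Reversing the signs of $x'$ on $S$ is a bijection of $C$. It maps this event onto the disjoint event that $x'=x$ on $S$, and it multiplies each weight \eqref{eq:gibbs} by $e^{2h}$. Hence $q(1+e^{2h})\le1$, so that $q\le\frac12e^{-h}$. Averaging gives $\bP(S\subset D)\le\frac12B^{|S|}$. By lemmas \ref{lem:main} and \ref{lem:count},
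\begin{equation}\label{eq:low}
\bE_{l^n}|\cov|\le\sum_{S\in\cM_{ij}}B^{|S|}\le B^2\sum_{t\ge d/2-1}\lambda^t,
\end{equation}
which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:km}, LDPC]
For $0<s<2$, channel symmetry and the arithmetic-geometric mean inequality give
\[
\bE[e^{-sl}]=\frac12\int dy\,\bigl(p_+^{1-s/2}p_-^{s/2}+p_+^{s/2}p_-^{1-s/2}\bigr)\ge\int dy\,\sqrt{p_+p_-}=B .
\]
So (L) gives $\lambda\to0$. Choose $\epsilon_p$ so that $\lambda\le\frac12$ for $\epsilon<\epsilon_p$. Since $B\le\lambda$, the bound \eqref{eq:low} is at most $\lambda^{d/2}$, which implies \eqref{eq:km} with either rate. The case $i=j$ is trivial.
\end{proof}

\section{\sc Conclusion}

The first inequalities in \eqref{eq:high} and \eqref{eq:low} hold for every binary linear code. They bound the correlation of two bits by a weight enumerator of the minimal words through them, in the dual code or in the code itself. No moment condition on the channel was needed, and no bound on the degrees of the code-bit nodes.

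The noise conditions are easy to evaluate. On the binary symmetric channel with crossover probability $\epsilon$ we have $B=2\sqrt{\epsilon(1-\epsilon)}$ and $\theta=(1-2\epsilon)/(1-\epsilon)$. For example, theorem \ref{thm:main} applies to every LDPC code with checks of degree at most six when $\epsilon\le0.01$. We make no claim that these conditions are optimal. At high noise, the contraction coefficient $(1-2\epsilon)^2$ used in \cite{PW} is smaller than $\theta$, and it would be interesting to reach it by an argument of the present kind. We have not revisited the applications to density evolution and to the exchange of limits, for which we refer to \cite{KM}.

\appendix

\section{\sc Counting Minimal Words}\label{app:count}

We prove lemma \ref{lem:count} by the growth procedure of \cite{DKPr}. Call a set of code-bits \emph{even} if it meets every $\partial a$ in an even number of points. For an LDPC code the even sets are the words. For an LDGM code they are the dual words, because the sets $\partial a$ generate all words under symmetric difference. So in both cases $\cM$ consists of the minimal nonempty even sets containing $i$ and $j$, and $|\partial a|\le r$ for all $a$.

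Order the nodes $a$ arbitrarily. Let $S\in\cM$ and $\emptyset\ne A\subsetneq S$. By minimality $A$ is not even, so there is a first node $a$ with $|A\cap\partial a|$ odd. Since $|S\cap\partial a|$ is even, the set $\partial a\setminus A$ contains a point of $S$. This set is determined by $A$ alone and has at most $r-1$ points, each at distance two from a point of $A$. Hence $S$ can be grown from any nonempty subset by adding one such point at a time.

Let $|S|=t+2$. Growing $S$ from $\{i,j\}$ takes $t$ steps with at most $r-1$ choices each, so there are at most $(r-1)^t$ such sets. Growing $S$ from $\{i\}$ reaches $j$ within $t+1$ steps, so $\dist(i,j)\le2(t+1)$. \qed

\end{document}
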